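\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}

\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\G{\mathcal{G}}
\def\e{\epsilon}
\def\conv{\operatorname{conv}}
\def\finito{{\hspace*{\fill}\mbox{$\blacksquare$}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Redundant checks and the LP decoding thresholds of LDPC codes:\\ a short primal proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Bazzi and Audah (2015) proved that redundant parity checks of high degree have almost no effect on the threshold of the Linear Programming (LP) decoder on the Binary Symmetric Channel (BSC), provided that the base Tanner graph has bounded check degree and is {\em asymptotically strong}. They deduced that if the graph is also {\em rigid}, then redundant checks have no effect on the threshold at all. Their proof works in the dual LP and uses dual witnesses, acyclic and primitive hyperflows, and the LP excess lemma. We give a short proof of both results, under the same hypotheses, which uses none of these tools. We take a pseudocodeword that satisfies the low degree checks, cap its large coordinates, and add a small constant. The new vector still satisfies the low degree checks, and it satisfies the high degree ones because its nonzero coordinates are within a constant factor of each other. Asymptotic strength ensures that it is close to the original vector, and Markov's inequality completes the proof.
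\end{abstract}

\section{Introduction}\label{introS}

Low Density Parity Check (LDPC) codes \cite{Gal62} are linear codes specified by sparse bipartite graphs, known as Tanner graphs \cite{Tan81}. Feldman {\em et al.} \cite{Fel03,FWK05} proposed to decode them by solving a Linear Programming (LP) relaxation of Maximum Likelihood decoding, with one set of constraints per parity check. On a good enough expander, this decoder corrects a linear number of errors \cite{FMS07,DDKW08}. Its failures are governed by the fundamental cone of the graph \cite{KV03,VK05}, which Vontobel and Koetter \cite{VK06} used to bound its threshold from above.

A sum of parity checks is again a valid check, and its constraints may tighten the relaxation. Feldman {\em et al.} asked how much can be gained from such {\em redundant checks}. Bazzi and Audah \cite{BA15} answered the question for the threshold on the Binary Symmetric Channel (BSC). For asymptotically strong graphs of bounded check degree, the checks of bounded degree come arbitrarily close to the threshold obtained with all redundant checks. If the graphs are also rigid, the original checks attain it. Bazzi and Abou-Faycal \cite{BAF15} extended this result to discrete symmetric channels with bounded log-likelihood ratios. More recently, Zhu \cite{Zhu26} studied redundant checks of limited degree for peeling decoding on the erasure channel.

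This paper gives a simpler proof of the theorem of Bazzi and Audah. The original proof starts from the LP excess lemma \cite{BGU14}, which provides a dual witness \cite{FMS07} with some slack. The witness is converted into a hyperflow \cite{DDKW08}, which is made acyclic \cite{BGU14} and then made primitive by an algorithm that repeatedly XORs pairs of checks. Finally, the high degree checks are removed and the damage is repaired with a second dual witness. The only other proof we know, in \cite{BAF15}, derives the excess lemma by a convexity argument and keeps the remaining steps. We stay in the primal, where these constructions can be replaced by one explicit formula, Equation (\ref{flatdef}). All the facts we use are proved below.

We first fix notation for Tanner graphs and LP decoding. The results are stated in Section \ref{sres}, and Section \ref{outline} describes the rest of the paper.

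\subsection{Tanner graphs and redundant checks}

A {\em Tanner graph} $G=(V,C,E)$ is a bipartite graph on {\em variable nodes} $V=\{1,\ldots,n\}$ and {\em check nodes} $C$. Each check $j$ has a nonempty neighborhood $N(j)\subset V$, whose size is the {\em degree} of $j$. Let $Q_j$ be the set of vectors in $\{0,1\}^n$ with an even number of ones in $N(j)$. The code of $G$ is $Q=\bigcap_{j} Q_j$.

We identify binary vectors with their supports, so that the dual code $Q^\bot$ is the $\F_2$-span of the sets $N(j)$. The nonempty sets $c\in Q^\bot$ are the {\em redundant checks} of $G$. As in \cite{BA15}, $\overline{G}$ is the Tanner graph whose checks are all the redundant checks, and $\overline{G}^k$ is the one whose checks are those with $|c|\leq k$. If the checks of $G$ have degree at most $d$ and $k\geq d$, then each of them appears in $\overline{G}^k$.

For $x\in\R^V$ and $S\subset V$, we write $x(S)=\sum_{i\in S}x_i$.

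\subsection{Linear programming decoder}

Given a Log-Likelihood-Ratio (LLR) vector $\gamma\in\R^V$, the {\em LP decoder} of $G$ minimizes $\langle x,\gamma\rangle$ over the {\em fundamental polytope}
\[
P(G)=[0,1]^n\cap\bigcap_{j\in C}\conv(Q_j).
\]
We follow the usual conventions \cite{FWK05,BA15}: the all-zeros codeword is sent, and the decoder {\em succeeds} on $\gamma$ if zero is the unique minimizer. Otherwise it {\em fails}.

For $Y\subset V$ and $\beta>0$, let $\gamma(Y,\beta)$ be the vector equal to $-1$ on $Y$ and to $\beta$ on $V\setminus Y$. On the $\e$-BSC, each variable belongs to the {\em error set} $Y$ independently with probability $\e$, and the normalized LLR vector is $\gamma(Y,1)$. Let $f(G,\e)$ be the probability that the LP decoder of $G$ fails on this vector.

Consider an infinite family $\G=\{G_n\}_n$, where $G_n$ has $n$ variable nodes. Its {\em LP threshold} is
\[
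\xi_{LP}(\G)=\sup\{\e\in[0,1] ~:~ f(G_n,\e)\rightarrow 0 \mbox{ as } n\rightarrow\infty\}.
\]
We set $\overline{\G}=\{\overline{G_n}\}_n$ and $\overline{\G}^k=\{\overline{G_n}^{k(n)}\}_n$, where $k$ is a constant or a function of $n$.

\subsection{Summary of results}\label{sres}

The two definitions, the theorem and the corollary in this section are due to Bazzi and Audah (see Theorem 1.2 and Corollary 1.7 in \cite{BA15}). Our contribution is the proof.

\begin{definition}[Asymptotic strength]\label{asstrong}
A family $\G=\{G_n\}_n$ is {\em asymptotically strong} if for every $\beta>0$ there is an $\alpha>0$ such that, for all $n$, the LP decoder of $G_n$ succeeds on $\gamma(U,\beta)$ whenever $|U|\leq\alpha n$.
\end{definition}

Sufficiently good expanders have this property \cite[Theorem 1.3]{BA15}.

\begin{theorem}[High degree redundant checks and the LP threshold]\label{main}
Let $\G$ be an asymptotically strong family of Tanner graphs whose check degrees are bounded by a constant $d$.
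\begin{itemize}
\item[a)] For every $\delta>0$, there is a constant $k\geq d$ such that $\xi_{LP}(\overline{\G}^k)\geq\xi_{LP}(\overline{\G})-\delta$.
\item[b)] If $k(n)$ is a real valued function tending to infinity, then $\xi_{LP}(\overline{\G}^k)=\xi_{LP}(\overline{\G})$.
\end{itemize}
\end{theorem}

\begin{definition}[Rigidity]
A set $S$ of checks of $G$ is {\em cyclic} if the edges incident to $S$ contain a cycle. Let $\Delta(G)$ be the least weight of the $\F_2$-sum of a cyclic set of checks, with $\Delta(G)=\infty$ if there is no such set. A family $\G=\{G_n\}_n$ is {\em rigid} if $\Delta(G_n)\rightarrow\infty$.
\end{definition}

\begin{corollary}[All redundant checks and the LP threshold]\label{cor}
If a family $\G$ of bounded check degree is asymptotically strong and rigid, then $\xi_{LP}(\overline{\G})=\xi_{LP}(\G)$.
\end{corollary}

The proof of Theorem \ref{main} has two steps.
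\begin{itemize}
\item {\bf (Flattening)} Every normalized vector in the fundamental cone of $\overline{G}^k$ is close to one in the fundamental cone of $\overline{G}$ (Lemma \ref{flat}). This is the new step, and it has two precursors. Vontobel and Koetter \cite[Lemma 5]{VK06} observed that a vector with entries $1$ and $1/(w-1)$ satisfies every check of degree $w$. Bazzi and Audah \cite[Theorem 8.1]{BA15} observed that asymptotic strength prevents a pseudocodeword from concentrating on few coordinates.
\item {\bf (Adding errors)} A vector that nearly defeats the decoder does defeat it, with constant probability, after a few more random errors. The idea of coupling two channels in this way and applying Markov's inequality comes from the proof of the LP excess lemma by Bazzi, Ghazi and Urbanke \cite{BGU14}. They average dual witnesses, whereas we only follow one fixed vector.
\end{itemize}

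\subsection{Outline}\label{outline}

Section \ref{coneS} recalls how the fundamental cone determines LP decoding success. Section \ref{flatS} proves the flattening lemma. Section \ref{impS} derives Theorem \ref{main} and Corollary \ref{cor}. Section \ref{discS} records two further consequences of the argument and an open question.

\section{LP decoding success and the fundamental cone}\label{coneS}

The material in this section is standard \cite{Fel03,FWK05,KV03,VK05}. We include a proof, based on McNaughton's wrap-around rule \cite{McN59}, to keep the paper self-contained.

\begin{definition}[Fundamental cone]
The {\em fundamental cone} $K(H)$ of a Tanner graph $H$ is the set of nonnegative vectors $x\in\R^V$ such that
\begin{equation}\label{cone}
x_i\leq x(N(j)\setminus\{i\})\qquad\mbox{for every check $j$ and every $i\in N(j)$.}
\end{equation}
We call a vector $x\in K(H)$ with $x(V)=1$ a {\em normalized pseudocodeword} of $H$. It need not lie on an extreme ray.
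\end{definition}

\begin{lemma}[Primal characterization of failure]\label{conelem}
The LP decoder of $H$ fails on $\gamma$ iff $\langle x,\gamma\rangle\leq 0$ for some normalized pseudocodeword $x$ of $H$.
\end{lemma}

\noindent{\bf Proof:}
Failure means that $\langle x,\gamma\rangle\leq0$ for some nonzero $x\in P(H)$. A vector of $Q_j$ cannot have exactly one $1$ in $N(j)$, so the inequalities (\ref{cone}) for check $j$ hold on $\conv(Q_j)$. Hence $P(H)\subset K(H)$, and rescaling $x$ gives one direction.

For the other direction, we show that a normalized pseudocodeword $x$ lies in $\conv(Q_j)$ for each $j$. Let $h=x(N(j))/2$, so that (\ref{cone}) reads $x_i\leq h$ for $i\in N(j)$. Cut $[0,2h)$ into half-open intervals of lengths $x_i$, one for each $i\in N(j)$. For $0\leq t<h$, the points $t$ and $t+h$ fall in the intervals of two distinct variables $a(t)$ and $b(t)$. In terms of the standard basis vectors,
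\[
x=\int_0^h\big(e_{a(t)}+e_{b(t)}\big)\,dt+\sum_{i\notin N(j)}x_ie_i .
\]
This is a nonnegative combination of vectors of $Q_j$ with total coefficient at most $1$, and $0\in Q_j$.
\finito

\medskip
If $x(V)=1$, then $\langle x,\gamma(Y,1)\rangle=2x(V\setminus Y)-1$. Thus, on the BSC,
\begin{equation}\label{bsc}
\mbox{$H$ fails on the error set $Y$}\iff x(V\setminus Y)\leq\tfrac12\mbox{ for some normalized pseudocodeword $x$ of $H$.}
\end{equation}

\section{Redundant checks and flat pseudocodewords}\label{flatS}

A vector with entries between $s$ and $ks$ satisfies (\ref{cone}) for every check of degree larger than $k$. The next lemma moves a pseudocodeword into such a range at a small cost. The set $W$ in the proof is needed only for checks of degree one; if $Q^\bot$ has none, then $W=V$.

\begin{lemma}[Flattening]\label{flat}
Let $G$ be a Tanner graph on $n$ variables with check degrees at most $d$. Let $\alpha,\beta>0$ be such that the LP decoder of $G$ succeeds on $\gamma(U,\beta)$ whenever $|U|\leq\alpha n$, and let $k\geq\max\{d,1+\frac{1}{\alpha\beta}\}$ be an integer. Then for every normalized pseudocodeword $x$ of $\overline{G}^k$, there is a normalized pseudocodeword $x'$ of $\overline{G}$ such that
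\[
x'(S)\leq x(S)+\beta\qquad\mbox{for all } S\subset V.
\]
\end{lemma}

\noindent{\bf Proof:}
Let $W=\{i\in V:\{i\}\notin Q^\bot\}$. If $i\notin W$, then $\{i\}$ is a check of $\overline{G}^k$, which forces $x_i=0$. In particular, $W$ is nonempty. Set $t=\frac{1}{\alpha|W|}$ and $s=\frac{\beta}{|W|}$, so that $t+s\leq ks$, and define
\begin{equation}\label{flatdef}
z_i=\min\{x_i,t\}+s\quad\mbox{for } i\in W,\qquad\qquad z_i=0\quad\mbox{for } i\notin W.
\end{equation}

First we verify that $z\in K(\overline{G})$, that is, $z_i\leq z(c\setminus\{i\})$ whenever $i\in c\in Q^\bot$. This is trivial if $i\notin W$, so let $i\in W$. The set $c\cap W$ is in $Q^\bot$, being the sum of $c$ and some checks of degree one, and it gives the same inequality as $c$. We may therefore assume that $c\subset W$. Also $|c|\geq2$, since $\{i\}\notin Q^\bot$.
\begin{itemize}
\item If $|c|>k$, then $z_i\leq t+s\leq ks\leq z(c\setminus\{i\})$.
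\item If $|c|\leq k$, then $x_i\leq x(c\setminus\{i\})$. The map $u\mapsto\min\{u,t\}$ is nondecreasing and subadditive on $[0,\infty)$, so $\min\{x_i,t\}\leq\sum_{v\in c\setminus\{i\}}\min\{x_v,t\}$. Now add $s$ to the left side and $(|c|-1)s$ to the right side.
\end{itemize}

Next we bound the mass lost by capping. The set $U=\{i:x_i>t\}$ has size at most $1/t\leq\alpha n$, so the decoder of $G$ succeeds on $\gamma(U,\beta)$. Since $k\geq d$, we have $x\in K(G)$, and Lemma \ref{conelem} gives $x(U)<\beta\,x(V\setminus U)\leq\beta$. Thus capping removes mass at most $\beta$, while the shift by $s$ adds mass exactly $\beta$. It follows that $z(V)\geq1$ and that $z(S)\leq x(S)+\beta$ for all $S$. Take $x'=z/z(V)$.
\finito

\section{Impact of redundant checks}\label{impS}

We now prove the two results of Section \ref{sres}, recalling each statement before its proof.

\bigskip
\noindent{\bf Theorem \ref{main} (High degree redundant checks and the LP threshold)}
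{\em Let $\G$ be an asymptotically strong family of Tanner graphs whose check degrees are bounded by a constant $d$.
\begin{itemize}
\item[a)] For every $\delta>0$, there is a constant $k\geq d$ such that $\xi_{LP}(\overline{\G}^k)\geq\xi_{LP}(\overline{\G})-\delta$.
\item[b)] If $k(n)$ is a real valued function tending to infinity, then $\xi_{LP}(\overline{\G}^k)=\xi_{LP}(\overline{\G})$.
\end{itemize}}

\noindent{\bf Proof:}
The idea is that flattening turns a failure of $\overline{G_n}^k$ into a near failure of $\overline{G_n}$, and a little extra noise makes it a real one.

We may assume that $\delta<1$. Let $\alpha$ be the constant given by Definition \ref{asstrong} for $\beta=\delta/4$, and let $k=\max\{d,1+\lceil\frac{4}{\alpha\delta}\rceil\}$. We claim that for all $n$ and all $\e\in[0,1]$,
\begin{equation}\label{compare}
f(\overline{G_n},\e')\;\geq\;\frac{\delta}{2}\,f(\overline{G_n}^k,\e),\qquad\mbox{where }\e'=\e+(1-\e)\delta .
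\end{equation}
Let $Y$ and $Z$ be independent error sets of the $\e$-BSC and the $\delta$-BSC. Then $Y\cup Z$ is an error set of the $\e'$-BSC. Fix any value of $Y$ on which $\overline{G_n}^k$ fails. By (\ref{bsc}) and Lemma \ref{flat}, $\overline{G_n}$ has a normalized pseudocodeword $x'$ with $x'(V\setminus Y)\leq\frac12+\frac{\delta}{4}$. Since $x'$ does not depend on $Z$,
\[
\operatorname{E}_Z\,x'\big(V\setminus(Y\cup Z)\big)=(1-\delta)\,x'(V\setminus Y)\leq\frac12\Big(1-\frac{\delta}{2}\Big).
\]
By Markov's inequality, $x'(V\setminus(Y\cup Z))\leq\frac12$ with probability at least $\frac{\delta}{2}$. In that event $\overline{G_n}$ fails on $Y\cup Z$, by (\ref{bsc}). Averaging over $Y$ proves (\ref{compare}).

Now take any $\e'$ with $f(\overline{G_n},\e')\rightarrow0$. If $\e'\geq\delta$, then (\ref{compare}) with $\e=\frac{\e'-\delta}{1-\delta}$ shows that $\xi_{LP}(\overline{\G}^k)\geq\e\geq\e'-\delta$. If $\e'<\delta$, the bound $\xi_{LP}(\overline{\G}^k)\geq\e'-\delta$ is trivial. Taking the supremum over $\e'$ gives (a).

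For (b), note that adding checks shrinks the cone, so it cannot increase the failure probability. For each $\delta>0$, the function $k(n)$ eventually exceeds the constant in (a). Hence $\xi_{LP}(\overline{\G})-\delta\leq\xi_{LP}(\overline{\G}^k)\leq\xi_{LP}(\overline{\G})$ for every $\delta>0$.
\finito

\bigskip
The corollary also needs the known fact that acyclic sums of checks give no new constraints \cite{Fel03,VK05,BG11}. For the cone, it has a direct proof.

\begin{lemma}[Acyclic sums]\label{tree}
Let $c$ be the $\F_2$-sum of a set $S$ of checks of $G$ which is not cyclic. Then $x_i\leq x(c\setminus\{i\})$ for all $x\in K(G)$ and all $i\in c$.
\end{lemma}

\noindent{\bf Proof:}
The edges incident to $S$ form a forest. Root the tree containing $i$ at $i$. For a variable $v$ of this tree, let $L(v)$ be the set of childless variables in the subtree rooted at $v$. We show by induction from the bottom that $x_v\leq x(L(v))$. If $v$ is childless, then $L(v)=\{v\}$. Otherwise, let $j$ be a child of $v$. The children of $j$ are the variables $u\in N(j)\setminus\{v\}$, and their sets $L(u)$ are disjoint subsets of $L(v)$. So (\ref{cone}) gives $x_v\leq\sum_u x_u\leq\sum_u x(L(u))\leq x(L(v))$.

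Since $i\in c$, the root has a child. Each variable in $L(i)$ thus differs from $i$ and is adjacent to exactly one check of $S$, namely its parent. Therefore $L(i)\subset c\setminus\{i\}$.
\finito

\bigskip
\noindent{\bf Corollary \ref{cor} (All redundant checks and the LP threshold)}
{\em If a family $\G$ of bounded check degree is asymptotically strong and rigid, then $\xi_{LP}(\overline{\G})=\xi_{LP}(\G)$.}

\medskip
\noindent{\bf Proof:}
Let $k(n)=\min\{n,\Delta(G_n)-1\}$, which tends to infinity. Every check of $\overline{G_n}^{k(n)}$ is the sum of a set of checks of $G_n$, and this set is not cyclic because the sum has weight less than $\Delta(G_n)$. By Lemma \ref{tree}, $K(G_n)\subset K(\overline{G_n}^{k(n)})$. The reverse inclusion holds once $k(n)$ reaches the maximum check degree. Hence $\xi_{LP}(\G)=\xi_{LP}(\overline{\G}^k)$ by Lemma \ref{conelem}, and Theorem \ref{main}(b) applies.
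\finito

\section{Discussion and open problems}\label{discS}

We end with two remarks on the scope of the argument and one question.

\medskip
\noindent{\bf Other sets of checks.}
The construction of primitive hyperflows in \cite{BA15} relies on the checks of $\overline{G}$ being closed under addition. We used this closure only to deal with checks of degree one. Let $H_n$ be any Tanner graph obtained by adding checks to $G_n$, and assume that all checks of $H_n$ have degree at least two. The proof of Lemma \ref{flat}, with $W=V$, applies to $H_n$ and its subgraph of checks of degree at most $k$, in place of $\overline{G_n}$ and $\overline{G_n}^k$. So Theorem \ref{main} holds for these graphs as well, with the same $k$. The added checks may be any subset of the redundant checks, or they may not be redundant at all.

\medskip
\noindent{\bf Bounded LLRs.}
Lemma \ref{flat} does not involve the channel. Its conclusion says that $\|x-x'\|_1\leq2\beta$. Hence, if $\|\gamma\|_\infty\leq M$ and $\mathbf{1}$ is the all-ones vector,
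\[
\langle x',\gamma-2\beta M\mathbf{1}\rangle\leq\langle x,\gamma\rangle .
\]
By Lemma \ref{conelem}, $\overline{G}^k$ succeeds on $\gamma$ whenever $\overline{G}$ succeeds on $\gamma-2\beta M\mathbf{1}$. This is the implication for which hyperflows are used in Section 3 of \cite{BAF15}, so flattening can replace them there too.

\medskip
\noindent{\bf Unbounded LLRs.}
The Gaussian channel was left open in \cite{BA15}, and Lemma \ref{flat} does not settle it: closeness in the $L_1$-norm does not control the inner product with an unbounded LLR vector.

\begin{question}
Does Theorem \ref{main} hold on the Gaussian channel, possibly under a quantitative form of asymptotic strength?
\end{question}

\end{document}
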